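\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algorithmic}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A short proof for triangle counting in dynamic graph streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bulteau, Froese, Kutzkov and Pagh showed how to approximate the number of triangles in one pass over a stream of edge insertions and deletions. For a graph with at most $m$ edges, none of them isolated, and transitivity coefficient $\alpha$, they use space $O(\sqrt m/\alpha)$ and time $O(1/\alpha)$ per edge at fixed accuracy and confidence. We give a short proof of their theorem, including its dependence on accuracy and confidence. Each vertex of a sparsified graph keeps one random 2-path, weighted by the number of 2-paths centered there. The analysis then reduces to counting pairs of a triangle and a 2-path. It needs no packing of independent 2-paths, no near-uniform sampling of 2-paths and no frequency moment sketch. The space bound now holds in the worst case, and the estimate is reported faster by a logarithmic factor.
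\end{abstract}

\section{Introduction}

The number of triangles is a basic measure of how clustered a network is. When the network is too large to store and its links both appear and disappear, one would like to estimate this number from a small summary that is cheap to update.

\paragraph{Triangle counting in streamed graphs.}
A uniformly random 2-path lies in a triangle with probability $\alpha$, the transitivity coefficient. Sampling 2-paths is therefore effective when $\alpha$ is not too small, both offline~\cite{SW} and in streams without deletions~\cite{Buriol}. The sketches of Ahn et al.~\cite{AGM} and Manjunath et al.~\cite{MMPS} allow deletions, but may take polynomial time per edge. Bulteau, Froese, Kutzkov and Pagh~\cite{BFKP} achieved space $O(\sqrt m/\alpha)$ and update time $O(1/\alpha)$, for fixed accuracy and confidence. They sample a 2-path from a graph sparsified by the coloring method of Pagh and Tsourakakis~\cite{PT}. Most of their proof is devoted to showing that this 2-path is nearly uniform in the original graph.

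Kallaugher and Price~\cite[Lemma 51 of the arXiv version]{KP} later observed that the space bound, up to logarithmic factors and the dependence on the accuracy, follows directly from~\cite{PT}. This is the shortest route to the space bound that we know of. It does not give the time bounds, because the triangles of the sample must still be counted. McGregor, Vorotnikova and Vu~\cite{MVV} implement 2-path sampling through $\ell_p$ sampling, with polylogarithmic update time. The simple algorithm of Jayaram and Kallaugher~\cite{JK} is for streams without deletions.

\paragraph{Our contribution.}
We prove the whole theorem of~\cite{BFKP}, time bounds included, by a different estimator. A uniform 2-path of a sparsified graph is closed with a probability whose denominator, the number of surviving 2-paths, is random. Controlling this denominator takes Lemmas 2--6 of~\cite{BFKP}. We weight the sampled 2-paths so that the denominator disappears. The number of surviving 2-paths then enters only the second moment, where an upper bound on an expectation suffices. Since we estimate the number of triangles directly, the frequency moment sketch of their Lemma 1 is not needed. Since each vertex samples for itself, neither is the rejection sampler of their Lemma 7.

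The proof in~\cite{BFKP} sets the sampling rate from $m$ and uses that the final graph has $\Omega(m)$ edges. In that setting our Lemmas~\ref{lem:counter} and~\ref{lem:pairs}, followed by averaging, are the entire argument. Their theorem is stated under the weaker condition that there are \emph{at most} $m$ edges, and Lemma~\ref{lem:survive} covers this as well.

\paragraph{Organization of the paper.}
Section~\ref{sec:prel} fixes the model and Section~\ref{sec:results} states the theorem. Section~\ref{sec:alg} contains the algorithm and its analysis, and Section~\ref{sec:concl} has closing remarks.

\section{Preliminaries}\label{sec:prel}

\paragraph{Notation.}
The input is a fixed sequence of updates to an initially empty simple graph on $V=\{1,\dots,n\}$. Each update inserts an absent edge or deletes a present one, and $G=(V,E)$ is the final graph. A \emph{2-path} is a pair of edges with a common endpoint, its \emph{center}. For a graph $H$ with degrees $d_v$, let $P_2(H)=\sum_v\binom{d_v}{2}$ be its number of 2-paths and $T_3(H)$ its number of triangles. We write $P_2=P_2(G)$, $T_3=T_3(G)$ and $\alpha=3T_3/P_2$.

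An edge is \emph{isolated} if it lies in no 2-path. A 2-path has two edges, so if $G$ has no isolated edges then
\begin{equation}\label{eq:edges}
|E|\le 2P_2 .
\end{equation}
An \emph{$(\varepsilon,\delta)$-approximation} of $T_3$ is a value that is within $\varepsilon T_3$ of $T_3$ with probability at least $1-\delta$.

\paragraph{Hashing.}
We use the model of~\cite{BFKP}. Space is counted in words, and the parameters fit in $O(1)$ words. Drawing a uniform integer from a range takes constant time. So does evaluating a \emph{fully random} hash function, one with independent uniform values, and the storage of such functions is not charged.

The only data structure we import is a standard hash table, as in~\cite[Lemma 7]{BFKP}. There is a dictionary for up to $N$ keys and associated values, each of $O(1)$ words, that occupies $O(N)$ words and performs an insertion, deletion or lookup in constant time with high probability~\cite{DM,ANS}. Here this means probability $1-O(N^{-\gamma})$ for any chosen constant $\gamma$. Its randomness affects only our running time.

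\paragraph{Probability inequalities.}
We use the usual \emph{median of means}~\cite{AMS}. Let $Y$ be a random variable, let $k\ge 4\E[Y^2]/\lambda^2$, and let $r\ge 8\ln(1/\delta)$ be odd. Split $kr$ independent copies of $Y$ into $r$ groups of size $k$. By Chebyshev's inequality, each group mean is within $\lambda$ of $\E[Y]$ with probability at least $3/4$. By Hoeffding's inequality, the median of the group means is within $\lambda$ of $\E[Y]$ with probability at least $1-e^{-r/8}\ge 1-\delta$.

\section{Results}\label{sec:results}

We prove Theorem 1 of~\cite{BFKP} in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Let $\varepsilon,\delta\in(0,1)$. Suppose that a stream of edge insertions and deletions ends in a graph $G$ with at most $m$ edges, no isolated edges, and transitivity coefficient $\alpha>0$. Given fully random hash functions, there is a one-pass algorithm that uses space $O(\frac{\sqrt m}{\varepsilon^3\alpha}\log\frac1\delta)$ in the worst case and processes each update in time $O(\frac{1}{\varepsilon^2\alpha}\log\frac1\delta)$. At the end it returns an $(\varepsilon,\delta)$-approximation of $T_3$ in worst-case time $O(\frac{1}{\varepsilon^2\alpha}\log\frac1\delta)$.
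\end{theorem}

Two conventions are the same as in~\cite{BFKP}. The number of repetitions is set from $\alpha$, or from a known lower bound that then replaces $\alpha$ in the costs. The update time holds with high probability, solely because of the dictionary. We read $\log\frac1\delta$ as at least $1$.

Table~\ref{tab:bounds} compares the two statements. In addition, we allow isolated vertices, and we put no limit on the size of the intermediate graphs.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c}
\hline
 & Space & Update time & Reporting time\\
\hline
Bulteau et al.~\cite{BFKP} & $O(K\sqrt m/\varepsilon)$ expected & $O(K)$ & $O(K\log n)$ expected,\\
 & & & $O(K\log^2 n)$ w.h.p.\\
\hline
Theorem~\ref{thm:main} & $O(K\sqrt m/\varepsilon)$ worst case & $O(K)$ & $O(K)$ worst case\\
\hline
\end{tabular}
\caption{The bounds in terms of $K=\Theta(\frac{1}{\varepsilon^2\alpha}\log\frac1\delta)$.}
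\label{tab:bounds}
\end{table}

\section{The algorithm}\label{sec:alg}

We first describe the ingredients and where they come from.

\paragraph{Monochromatic sampling.}
Give every vertex one of $c$ colors, independently and uniformly, and let $G_c$ consist of the edges of $G$ whose endpoints have the same color~\cite{PT}. An edge survives with probability $1/c$, and a triangle or a 2-path with probability $1/c^2$. Following~\cite{BFKP}, we use many independent samples, each with about $\sqrt{|E|}$ colors.

\paragraph{One 2-path per vertex.}
Every vertex of the sample tests one random 2-path centered at itself. Kutzkov and Pagh~\cite{KuP} combine such tests with monochromatic sampling to estimate local clustering coefficients. We take a weighted sum of the outcomes. To keep the sum up to date we index the chosen 2-paths by their endpoints, a device used in exact dynamic triangle counting~\cite{ES}.

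\paragraph{Unknown final size.}
Since $|E|$ is known only at the end, we try all powers of $3$ for $c$. Each choice gets a table of fixed size, and only edges that are alone in their cell are used. Geometric levels and cells that reveal a lone item are standard in dynamic sampling and sparse recovery~\cite{FIS,EG}. Each edge is sent to at most one level. We use base $3$ because the three edges of a triangle could not share a level in base $2$.

\subsection{Algorithm details}\label{sec:details}

\paragraph{The counter.}
Let $H$ be a graph that changes by edge insertions and deletions. Every vertex $v$ of degree $d_v\ge2$ in $H$ holds a uniformly random unordered pair $e_v$ of distinct neighbors. The pair is drawn afresh whenever an edge at $v$ is inserted or deleted. The \emph{counter} of $H$ is
\[
X(H)=\sum_{v:\ e_v\in E(H)}\binom{d_v}{2}.
\]

\paragraph{The sparsifier.}
Let $L=\lfloor\log_9 m\rfloor$ and let $f:V\to\{0,\dots,3^{L+1}-1\}$ be fully random. Ignore the edges $(u,v)$ with $f(u)=f(v)$. The \emph{level} of any other edge is the largest $i$ such that $3^i$ divides $f(u)-f(v)$.

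For $0\le i\le L$, an independent fully random function $h_i$ maps the edges of level $i$ to a table of $B_i=\lceil 66\cdot 3^i/\varepsilon\rceil$ cells. A cell stores the number of current edges mapped to it and the XOR of their names. When the number is $1$, the XOR names the edge. Let $H_i$ be the graph of current edges of level $i$ that are alone in their cell. We maintain the counter of every $H_i$.

\paragraph{The estimate.}
Let $k=\lceil 8100/(\varepsilon^2\alpha)\rceil$ and let $r$ be the least odd integer with $r\ge 8\ln(1/\delta)$. We run $K=kr$ independent copies of the sparsifier, whose empty tables are set up before the stream starts, and we count the edges exactly. Figure~\ref{fig:alg} shows how an update is processed and how the answer is formed.

\begin{figure}[ht]
{\sc ProcessUpdate} (run in every copy)
\begin{algorithmic}[1]
\REQUIRE an insertion or deletion of an edge $(u,v)$ with $f(u)\ne f(v)$
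\STATE let $i$ be the level of $(u,v)$, and consider cell $h_i(u,v)$ of table $i$
\STATE if the count of the cell is $1$, delete the edge it names from $H_i$ and update $X(H_i)$
\STATE apply the update to the count and the XOR of the cell
\STATE if the count of the cell is $1$, insert the edge it names into $H_i$ and update $X(H_i)$
\end{algorithmic}
\medskip
{\sc Report}
\begin{algorithmic}[1]
\STATE let $j=\lfloor\log_9|E|\rfloor$
\STATE in every copy, let $Y=\frac32\cdot 9^j\,X(H_j)$
\RETURN the median of the means of $r$ groups of $k$ values $Y$
\end{algorithmic}
\caption{Processing the stream and reporting the estimate.}
\label{fig:alg}
\end{figure}

\subsection{Theoretical analysis}\label{sec:analysis}

Throughout, $G$ is as in Theorem~\ref{thm:main}. We begin with the counter.

\begin{lemma}\label{lem:counter}
If $H$ is built by a fixed sequence of updates, then
\[
\E[X(H)]=3T_3(H)\qquad\text{and}\qquad \E[X(H)^2]\le 3T_3(H)P_2(H).
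\]
The counter can be maintained with $O(|E(H)|)$ dictionary keys and $O(1)$ word and dictionary operations per update.
\end{lemma}

\begin{proof}
If $v$ has degree at least $2$ and lies in $t_v$ triangles, then $e_v$ is an edge with probability $t_v/\binom{d_v}{2}$. Hence $\E[X(H)]=\sum_v t_v=3T_3(H)$. Since $0\le X(H)\le P_2(H)$, we have $\E[X(H)^2]\le P_2(H)\,\E[X(H)]$.

Store the nonzero degrees and the pairs $e_v$. Number the neighbors of each $v$ by $1,\dots,d_v$, and store this numbering and its inverse. A new neighbor takes the next number, and a deleted neighbor hands its number to the last one. Testing adjacency and drawing $e_v$ then take $O(1)$ operations. Finally, store the nonzero values of
\[
w(e)=\sum_{v:\ e_v=e}\binom{d_v}{2},\qquad\text{so that}\qquad X(H)=\sum_{e\in E(H)}w(e).
\]
An update of $(u,v)$ first adds or removes the term $w(u,v)$ in the last sum. It then changes $w$ on at most four pairs, the old and new $e_u$ and $e_v$. For each change, one adjacency test tells whether to apply it to $X(H)$ too.
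\end{proof}

The next lemma averages this second moment bound over the coloring. It adapts the variance computation of~\cite{PT}, with one of the two triangles replaced by a 2-path. As in~\cite{KP}, the overlaps are bounded in terms of $\sqrt{P_2}$.

\begin{lemma}\label{lem:pairs}
If $c^2\le|E|$, then $\E[T_3(G_c)P_2(G_c)]\le 25\,T_3P_2/c^4$.
\end{lemma}

\begin{proof}
A triangle and a 2-path of $G$ both survive with probability $c^{-4}$ if they share at most one vertex, $c^{-3}$ if they share two, and $c^{-2}$ if they share three.

Fix a triangle and let $\Delta$ be the maximum degree of $G$. Three 2-paths share all its vertices, and at most $9(\Delta-2)$ share exactly two. Indeed, there are three choices for the shared pair $\{a,b\}$, and the center is $a$, $b$ or the remaining vertex $x$. In each case $x$ lies outside the triangle and is adjacent to a specified one of $a$ and $b$. Therefore
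\[
\E[T_3(G_c)P_2(G_c)]\le \frac{T_3}{c^4}\bigl(P_2+9(\Delta-2)c+3c^2\bigr).
\]
We have $\Delta-2\le\sqrt{2P_2}$ because $\binom{\Delta}{2}\le P_2$, and $c\le\sqrt{2P_2}$ by~\eqref{eq:edges}. So the bracket is at most $(1+18+6)P_2$.
\end{proof}

These two lemmas already settle the case treated by the proof in~\cite{BFKP}, where the graph never has more than $m$ edges and is known to end with $\Omega(m)$. Fix $c=\Theta(\sqrt m)$ with $c^2\le|E|$ and maintain the counter of $G_c$ itself, without levels or cells. Then $Y=c^2X(G_c)/3$ has $\E[Y]=T_3$ and $\E[Y^2]\le25\,T_3^2/\alpha$, so the median of means of $K$ copies is an $(\varepsilon,\delta)$-approximation. At any time each copy holds $O(\sqrt m)$ keys in expectation, which even saves a factor $1/\varepsilon$.

For the general case we need the probability that the sparsifier keeps a triangle. Put
\[
j=\lfloor\log_9|E|\rfloor\le L,\qquad c=3^j,\qquad q=\frac{2}{9c^2},
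\]
so that $c^2\le|E|<9c^2$.

\begin{lemma}\label{lem:survive}
Each triangle of $G$ belongs to the final graph $H_j$ with probability between $(1-\varepsilon/2)q$ and $q$.
\end{lemma}

\begin{proof}
The three edges have level $j$ exactly when the three values of $f$ agree in their last $j$ ternary digits and are pairwise different in the next one. This has probability $c^{-2}\cdot\frac{3!}{27}=q$.

Condition on this event. Any other edge of $G$ has an endpoint outside the triangle, so it has level $j$ with probability at most $1/c$. Thus, for each edge of the triangle, the expected number of other edges of level $j$ is at most $2+|E|/c\le 11c$. Each of them falls into its cell with probability $1/B_j$. By the union bound, some edge of the triangle shares its cell with probability at most $33c/B_j\le\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider one copy, whose value is $Y=X(H_j)/(3q)$. Once $f$ and $h_j$ are fixed, so is the sequence of updates to $H_j$, and Lemma~\ref{lem:counter} applies. Thus $\E[Y]=\E[T_3(H_j)]/q$, and Lemma~\ref{lem:survive} gives
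\[
(1-\varepsilon/2)T_3\le \E[Y]\le T_3 .
\]
The graph $H_j$ is a subgraph of $G_c$ for the coloring $f\bmod c$. Lemmas~\ref{lem:counter} and~\ref{lem:pairs} therefore give
\[
\E[Y^2]\le\frac{\E[T_3(G_c)P_2(G_c)]}{3q^2}\le\frac{25\,T_3P_2}{3q^2c^4}=\frac{2025}{4}\cdot\frac{T_3^2}{\alpha}.
\]
For $\lambda=\varepsilon T_3/2$ we have $k\ge4\E[Y^2]/\lambda^2$. So with probability at least $1-\delta$ the median of means is within $\varepsilon T_3/2$ of $\E[Y]$, and hence within $\varepsilon T_3$ of $T_3$.

A copy has $\sum_{i\le L}B_i=O(\sqrt m/\varepsilon)$ cells, and at all times its graphs $H_i$ have at most one edge per cell. By Lemma~\ref{lem:counter}, all counters of all copies fit in one dictionary of capacity $\Theta(K\sqrt m/\varepsilon)$, with keys tagged by copy and level. This gives the space bound.

The level of an edge is read from a precomputed array of length $3^{L+1}\le3\sqrt m$, indexed by $|f(u)-f(v)|$. In each copy an update changes at most one cell and at most one edge of one $H_i$. It therefore costs $O(K)$ word and dictionary operations in total. The values $j$ and $9^j$ can be kept along with the edge count in constant time per update. Finally, {\sc Report} reads $K$ counters and selects a median in linear time, for a total of $O(K)$. Since $K=O(\frac{1}{\varepsilon^2\alpha}\log\frac1\delta)$, the theorem follows.
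\end{proof}

\section{Conclusions}\label{sec:concl}

With weighted 2-paths, the theorem of Bulteau et al.\ follows from a second moment estimate and constant work per sampled edge. The absence of isolated edges is used only through~\eqref{eq:edges}, so the same bounds hold whenever $|E|=O(P_2)$, with a larger constant in $k$. The analysis involves at most six values of $f$ and two values of $h_i$ at a time, so 6-wise and pairwise independence suffice for its accuracy.

The third factor of $1/\varepsilon$ in the space bound comes only from the collisions in Lemma~\ref{lem:survive}. It would be interesting to remove it by an equally short argument when the final number of edges is unknown.

\end{document}
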